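# A Sharp Landauer Principle for Reaction-Diffusion Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonequilibrium Landauer principle bounds the work needed to create a chemical pattern by its relative entropy. We prove that this bound cannot be approached, at any speed, when the pattern redistributes a conserved moiety, and we find its optimal replacement. For a moiety present once per molecule, writing a pattern of relative entropy $\mathcal H$ costs at least $\mathcal H/\eta$. Erasing a locally equilibrated one returns at most $\eta\mathcal H$. Here $\eta=[(\sqrt{D_{\max}}-\sqrt{D_{\min}})/(\sqrt{D_{\max}}+\sqrt{D_{\min}})]^2$ depends only on the extreme diffusivities of the molecules carrying the moiety. Chemostatted mass-action networks approach both limits for weak patterns of any shape and, up to a spatial rearrangement, for patterns of any amplitude. With several conservation laws, the exact cost of a weak pattern is set by a matrix geometric mean. A spontaneous Turing mode of the mass-conserving Brusselator saturates the bound on diffusive dissipation.

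---

*Introduction—*Cells and synthetic chemical systems store information in the spatial distribution of molecules. Often the total amount of a molecule is fixed, and chemistry only switches it between forms that diffuse at different speeds. Many intracellular protein patterns arise in this way [1]. It has been known since Turing [2] that unequal diffusivities allow reactions to amplify inhomogeneities. A basic thermodynamic question is how much work this takes.

Falasco, Rao and Esposito [3] extended the nonequilibrium Landauer principle [4] to reaction-diffusion systems (RDS) driven by chemostats. They showed that the work is at least the change in relative entropy. Their framework has since been applied to waves and nonideal mixtures [5], and the contrast of stationary patterns has been bounded by the chemical driving force [6]. The closest refinements of the work bound are the speed limits of Nagayama et al. [7], which add a term that vanishes for slow transformations. For master equations, restricted control is known to cause dissipation at every speed, and Kolchinsky and Wolpert bounded it by an implicitly defined fraction of a drop in relative entropy [8]. To our knowledge, the least work with which chemostats can write a pattern of a conserved species has not been determined.

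In this Letter we show that this work exceeds the Landauer value by an amount fixed by the diffusivities. Chemostats move a conserved moiety only through diffusion, which dissipates for as long as a gradient exists, so slow driving does not help. We derive the resulting bound for arbitrary kinetics, amplitude and duration, and we prove that it is optimal by constructing protocols that approach it.

*Theory—*We use the setting of [3]. A dilute ideal mixture fills a bounded vessel $\mathcal V$ with impermeable walls. The concentrations, assumed smooth and positive for $0\le t\le\tau$, obey

$$
\partial_t Z_\sigma=D_\sigma\nabla^2Z_\sigma+\sum_\rho \mathbb S^\sigma_\rho\, j_\rho+I_\sigma . \tag{1}
$$

Here $D_\sigma>0$ are constant diffusivities, $\mathbb S$ is the stoichiometric matrix, and $j_\rho=j_{+\rho}-j_{-\rho}$ are the reaction currents. The external currents $I_\sigma$ vanish for internal species. For chemostatted species they may depend on space and time. In units of the thermal energy, the entropy production rate is $\dot\Sigma=\dot\Sigma_{\rm dff}+\dot\Sigma_{\rm rct}$, where

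$$
\dot\Sigma_{\rm dff}=\int_{\mathcal V}\sum_\sigma D_\sigma\frac{|\nabla Z_\sigma|^2}{Z_\sigma},\qquad
\dot\Sigma_{\rm rct}=\int_{\mathcal V}\sum_\rho j_\rho\ln\frac{j_{+\rho}}{j_{-\rho}}\ge0 . \tag{2}
$$

The balance established in [3] reads

$$
W\equiv W_{\rm driv}+W_{\rm nc}-\Delta\mathcal G^{\rm eq}=\Delta\mathcal L+\Sigma . \tag{3}
$$

Thus $W$ is the driving and nonconservative chemical work in excess of the change in equilibrium semigrand free energy. The relative entropy $\mathcal L=\int\sum_\sigma[Z_\sigma\ln(Z_\sigma/Z_\sigma^{\rm eq})-Z_\sigma+Z^{\rm eq}_\sigma]$ refers to the homogeneous equilibrium fixed by the reference chemostats and the conserved totals. The Landauer principle of [3], $W\ge\Delta\mathcal L$, follows from $\Sigma\ge0$.

Consider an unbroken conservation law with nonnegative integer entries. This means that $\sum_\sigma\ell_\sigma\mathbb S^\sigma_\rho=0$ for all $\rho$, and that $\ell_\sigma=0$ for chemostatted species. It counts the copies of a moiety in each molecule. We call the species with $\ell_\sigma>0$ its *carriers*. The moiety density $L=\sum_\sigma\ell_\sigma Z_\sigma$ satisfies

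$$
\partial_tL=-\nabla\cdot\boldsymbol J,\qquad \boldsymbol J=-\sum_\sigma\ell_\sigma D_\sigma\nabla Z_\sigma . \tag{4}
$$

Its relative entropy with respect to the conserved spatial mean $\bar L$ obeys

$$
\mathcal H=\int_{\mathcal V}L\ln\frac{L}{\bar L},\qquad \frac{d\mathcal H}{dt}=\int_{\mathcal V}\frac{\boldsymbol J\cdot\nabla L}{L}. \tag{5}
$$

If all carriers share one diffusivity, $L$ solves the heat equation and no pattern can be written. We exclude this case.

Let $s=+1$ label writing and $s=-1$ erasing. Define

$$
\frac1{\kappa_s}=\min_{d>0}\ \max_{\sigma:\,\ell_\sigma>0}\ \frac{\ell_\sigma(D_\sigma-sd)^2}{4dD_\sigma}, \tag{6}
$$

and let $d_s$ be a minimizer. Write $\Gamma=\sum_{\ell_\sigma>0}D_\sigma|\nabla Z_\sigma|^2/Z_\sigma$ for the local diffusive dissipation of the carriers. Since $\boldsymbol J+sd_s\nabla L=-\sum_\sigma\ell_\sigma(D_\sigma-sd_s)\nabla Z_\sigma$, the Cauchy–Schwarz inequality gives

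$$
|\boldsymbol J+sd_s\nabla L|^2\le L\sum_\sigma\ell_\sigma(D_\sigma-sd_s)^2\frac{|\nabla Z_\sigma|^2}{Z_\sigma}\le\frac{4d_s}{\kappa_s}L\,\Gamma .
$$

Using $|\boldsymbol a+\boldsymbol b|^2\ge4\,\boldsymbol a\cdot\boldsymbol b$, we obtain at every point, and for both signs,

$$
\Gamma\ \ge\ \frac{\kappa_s}{4d_s}\,\frac{|\boldsymbol J+sd_s\nabla L|^2}{L}\ \ge\ s\kappa_s\,\frac{\boldsymbol J\cdot\nabla L}{L}. \tag{7}
$$

Hence $\dot\Sigma_{\rm dff}\ge s\kappa_s\,d\mathcal H/dt$. Inserting this in (3) yields the *sharpened Landauer principle*

$$
W\ \ge\ \Delta\mathcal L+\max\{\kappa_+\Delta\mathcal H,\ -\kappa_-\Delta\mathcal H\}. \tag{8}
$$

The correction is positive whenever $\Delta\mathcal H\neq0$. It does not depend on the rate constants, the protocol, the duration or the vessel.

Suppose that every carrier holds a single copy of the moiety, as for a protein switching between conformations. Then the minimum in (6) is at $d_\pm=\sqrt{D_{\max}D_{\min}}$, and

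$$
\kappa_+=\frac1\eta-1,\qquad\kappa_-=1-\eta,\qquad
\eta=\left(\frac{\sqrt{D_{\max}}-\sqrt{D_{\min}}}{\sqrt{D_{\max}}+\sqrt{D_{\min}}}\right)^{2}. \tag{9}
$$

The log-sum inequality gives $\mathcal L\ge\mathcal H$. Equality holds for *locally equilibrated* patterns, in which the carriers have their equilibrium proportions everywhere and all other species are at equilibrium. Writing a pattern from equilibrium, and extracting work $W_{\rm out}=-W$ while returning a locally equilibrated pattern to equilibrium, are therefore limited by

$$
W_{\rm write}\ge\mathcal H/\eta,\qquad W_{\rm out}\le\eta\,\mathcal H . \tag{10}
$$

For diffusivity ratios $2$, $10$ and $100$, the factor $1/\eta$ is about $34$, $3.7$ and $1.5$. The number $\eta$ has the form of the Kedem–Caplan efficiency of a linear energy converter [9], with degree of coupling $(D_{\max}-D_{\min})/(D_{\max}+D_{\min})$. No linearization enters (10), however.

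Since (7) is local, it constrains more than $\mathcal H$. Let $\Phi$ be any twice continuously differentiable function with $-\kappa_-\le c\,\Phi''(c)\le\kappa_+$. Applying (7) with $s$ equal to the sign of $\boldsymbol J\cdot\nabla L$ gives

$$
\frac{d}{dt}\int\Phi(L)=\int\Phi''(L)\,\boldsymbol J\cdot\nabla L\le\dot\Sigma_{\rm dff}.
$$

Introduce $U(c)=\int_{\mathcal V}\max(L-c,0)$, which encodes the histogram of $L$. Conservation of volume and mass gives $\Delta\int\Phi(L)=\int\Phi''(c)\,\Delta U(c)\,dc$. Optimizing over $\Phi$, we find

$$
W\ \ge\ \Delta\mathcal L+\int_0^\infty\frac{dc}{c}\,\max\{\kappa_+\Delta U(c),\ -\kappa_-\Delta U(c)\}. \tag{11}
$$

Because $\int\Delta U\,dc/c=\Delta\mathcal H$, this implies (8). It coincides with (8) when $\Delta U$ has one sign, that is, when one pattern majorizes the other. Otherwise it is strictly stronger. Families of second laws based on majorization are familiar from resource theories [10].

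The first inequality in (7) also accounts for time. The Benamou–Brenier formula [11] gives $\tau\int dt\int|\boldsymbol J|^2/L\ge\mathcal W_2^2$, where $\mathcal W_2$ is the quadratic Wasserstein distance between the initial and final $L$. Expanding the square, we get

$$
\Sigma\ \ge\ \frac{\kappa_+}{2}\Delta\mathcal H+\frac{\kappa_+}{4d_+}\frac{\mathcal W_2^2}{\tau}+\frac{\kappa_+d_+}{4}\int_0^\tau\! dt\int_{\mathcal V}\frac{|\nabla L|^2}{L}. \tag{12}
$$

The second term is a speed limit of the type found in [7]. The third is the cost of holding the pattern, and it grows when the protocol is slowed down.

*Weak patterns with several conservation laws—*Now let the rows of an integer matrix $\ell$ be a basis of the unbroken conservation laws. Let $Z$ be the vector of internal concentrations, $L=\ell Z$, and $D={\rm diag}(D_\sigma)$. For a homogeneous state $Z^{\rm h}$ with $\ell Z^{\rm h}=\bar L$, put $\mathsf Z={\rm diag}(Z^{\rm h}_\sigma)$ and

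$$
A=\ell\,\mathsf ZD^{-1}\ell^{\mathsf T},\qquad B=\ell\,\mathsf Z\,\ell^{\mathsf T},\qquad C=\ell\,\mathsf ZD\,\ell^{\mathsf T}. \tag{13}
$$

Let $N$ be the geometric mean of $A$ and $C$, the unique positive definite solution of $NA^{-1}N=C$. We use two standard properties [12]:

- $N\preceq(dA+C/d)/2$ for every $d>0$.
- $N\succeq B$ for symmetric $B$ if $\begin{pmatrix}A&B\\B&C\end{pmatrix}\succeq0$. This holds here because the block matrix is a Gram matrix.

Set $R_s=N-sB$. We assume that no conservation law involves only species of a single diffusivity, which makes $R_+$ positive definite [13].

Consider a process that writes or erases $\tilde L=L-\bar L$ while keeping $Z_\sigma\le(1+\epsilon)Z^{\rm h}_\sigma$. We claim that

$$
(1+\epsilon)\,\Sigma\ \ge\ Q_s\equiv\int_{\mathcal V}\tilde L^{\mathsf T}R_s^{-1}\tilde L . \tag{14}
$$

For each Cartesian direction $i$, put $u=\partial_iZ$, $J_i=-\ell Du$ and $\psi=R_s^{-1}\ell u$. With $\|u\|^2=u^{\mathsf T}D\mathsf Z^{-1}u$, completing the square gives

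$$
\|u\|^2-2s\,\psi^{\mathsf T}J_i=\|v\|^2-\psi^{\mathsf T}C\psi,\qquad v=u+s\mathsf Z\ell^{\mathsf T}\psi . \tag{15}
$$

The vector $v$ satisfies $\ell v=N\psi$. Under this constraint $\|v\|^2$ is smallest at $v=\mathsf ZD^{-1}\ell^{\mathsf T}A^{-1}N\psi$, where it equals $\psi^{\mathsf T}NA^{-1}N\psi=\psi^{\mathsf T}C\psi$. So (15) is nonnegative. Since $dQ_s/dt=2\sum_i\int\psi^{\mathsf T}J_i$ and $(1+\epsilon)\dot\Sigma_{\rm dff}\ge\sum_i\int\|u\|^2$, Eq. (14) follows.

Expression (15) vanishes exactly when $u=E_s\ell u$, with

$$
E_s=\mathsf Z\,(D^{-1}\ell^{\mathsf T}A^{-1}N-s\ell^{\mathsf T})R_s^{-1}. \tag{16}
$$

Direct multiplication gives

$$
\ell E_s=1,\qquad \ell DE_s=-sK_s,\qquad K_s=R_sA^{-1}NR_s^{-1}. \tag{17}
$$

The matrix $K_s$ is similar to $A^{-1}N$, so its eigenvalues are positive. Optimal evolutions therefore obey $\partial_t\tilde L=-sK_s\nabla^2\tilde L$. Erasure follows a heat equation, and writing follows a backward heat equation.

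We show below that (14) is attained at leading order in the amplitude. Take $Z^{\rm h}$ as the reference equilibrium. To second order, the least relative entropy compatible with $\tilde L$ is $\frac12\int\tilde L^{\mathsf T}B^{-1}\tilde L$. Diagonalizing $B$ and $N$ together splits it into parts $\mathcal L_a$, one for each eigenvalue $n_a$ of $B^{-1}N$. Then $Q_s=\sum_a2\mathcal L_a/(n_a-s)$, and the optimal works among processes that stay near $Z^{\rm h}$ are

$$
W_{\rm write}=\sum_a\frac{\mathcal L_a}{\eta_a},\qquad W_{\rm out}=\sum_a\eta_a\mathcal L_a,\qquad\eta_a=\frac{n_a-1}{n_a+1}. \tag{18}
$$

The first property of $N$, with $d=\sqrt{D_{\max}D_{\min}}$, gives $n_a\le(D_{\max}+D_{\min})/2d$. Hence $\eta_a\le\eta$ for any stoichiometry, with the extreme diffusivities now taken over all carriers. Equality holds for a single-copy moiety shared equally between the slowest and the fastest carrier.

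*Optimal protocols—*We first reduce the design of a protocol to the choice of a path. A *path* is a positive field $Z(\boldsymbol r,t)$, smooth in space and piecewise smooth in time, such that $\ell Z$ is continuous and

$$
\partial_t\,\ell Z=\nabla^2\ell DZ . \tag{19}
$$

We also require it to be either uniform near the wall or a finite sum of Neumann eigenfunctions. The composition may jump at fixed $\ell Z$. Convolution in time removes such jumps while preserving (19), positivity and the wall condition. As the kernel shrinks, the end states and $\Sigma_{\rm dff}$ converge to those of the original path. It is therefore enough to realize smooth paths.

Choose an integer basis of $\ker\ell$, and write its vectors as $\nu_{-\rho}-\nu_{+\rho}$ with $\nu_{\pm\rho}\ge0$. For each one introduce a chemostatted species $Y_\rho$ and the reaction

$$
Y_\rho+\sum_\sigma\nu^\sigma_{+\rho}X_\sigma\rightleftharpoons\sum_\sigma\nu^\sigma_{-\rho}X_\sigma .
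$$

Give it the mass-action current $j_\rho=k[(y_\rho/y^\circ)Z^{\nu_{+\rho}}-Z^{\nu_{-\rho}}]$, where $Z^\nu=\prod_\sigma Z_\sigma^{\nu^\sigma}$. These rates satisfy local detailed balance, with standard potentials $0$ for $X_\sigma$ and $-\ln y^\circ$ for $Y_\rho$. Any positive homogeneous $Z$ is an equilibrium for suitable constant $y_\rho$.

By (19), $(\partial_t-D\nabla^2)Z$ lies in $\ker\ell$, and so it determines the required currents $j_\rho$. The protocol

$$
y_\rho=y^\circ\,\frac{Z^{\nu_{-\rho}}+j_\rho/k}{Z^{\nu_{+\rho}}} \tag{20}
$$

produces them exactly. It is positive for large $k$ and has no flux through the wall. The reactions dissipate at the rate $\int\sum_\rho j_\rho\ln[1+j_\rho/(kZ^{\nu_{-\rho}})]=O(1/k)$. The $Y_\rho$ contribute $O(y^\circ)$ to $\Sigma_{\rm dff}$ and to $\mathcal L$. Thus *every path can be followed with a total dissipation arbitrarily close to the diffusive dissipation of its internal species.* In particular, changes of composition at fixed $L$ can be made at the Landauer cost.

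Consider first a weak pattern $\tilde L$ that is a finite sum of Neumann modes. Measure time from the uniform end of the process, so that $0\le st\le\tau$. For a mode $\varphi$ with $\nabla^2\varphi=-q^2\varphi$, take

$$
Z-Z^{\rm h}=\left(E_s\,e^{q^2K_s|t|}-E_{-s}\,e^{-q^2K_{-s}|t|}\right)\xi\,\varphi . \tag{21}
$$

By (17), this solves (19) and has $\tilde L=0$ at $t=0$. For large $\tau$, a unique and exponentially small vector $\xi$ gives the target amplitude at $|t|=\tau$. The first term makes (15) vanish, and the contribution of the second tends to zero as $\tau\to\infty$.

Summing over modes, we get $\Sigma_{\rm dff}/Q_s\to1$ for long duration and small amplitude. To fix the end compositions, attach a segment of $Z^{\rm h}$ at one end. At the other, attach a short segment of free diffusion through $Z^{\rm h}+\mathsf Z\ell^{\mathsf T}B^{-1}\tilde L$, the state of least relative entropy. This proves that (14) and (18) are attained. It also proves that (10) is attained for weak patterns of any shape.

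We now return to a single moiety and remove the restriction on the amplitude. The histogram $p$ of a pattern is the image of the volume measure under $L$. It determines $U$ and $\mathcal H$, and we measure closeness of histograms in any metric for weak convergence.

*Let $p_0$ and $p_1$ have equal mean, be supported in a compact interval of $(0,\infty)$, and satisfy $U_0\le U_1$. For each $s$ and each $\epsilon>0$, there is a chemostatted mass-action network with the prescribed $\ell_\sigma$ and $D_\sigma$, and a protocol, with*

$$
\Sigma\le\kappa_s(\mathcal H_1-\mathcal H_0)+\epsilon . \tag{22}
$$

*The protocol connects patterns whose histograms are within $\epsilon$ of $p_0$ and $p_1$. It runs from $p_0$ to $p_1$ if $s=+1$, and from $p_1$ to $p_0$ if $s=-1$. If $p_0$ is a point mass, that end is exactly a homogeneous equilibrium.*

The idea is to superpose weak ripples on ever finer scales, in the manner of Nash [14]. Each ripple is written so quickly that the coarser ones have no time to diffuse.

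To choose the composition, evaluate the scalars (13) at $Z^{\rm h}=z$, on the simplex $z\ge0$, $\ell z=1$. The function $dA+C/d-2sB$ is linear in $z$ and convex in $d$, and $d$ may be restricted to $[D_{\min},D_{\max}]$. The minimax theorem turns (6) into

$$
\frac1{\kappa_s}=\min_d\max_z\frac{dA+C/d-2sB}{4}=\max_z\frac{\sqrt{AC}-sB}{2}. \tag{23}
$$

We can therefore fix $z>0$ with $2/R_s$ as close to $\kappa_s$ as we wish. For this $z$ we have $K_\pm=d\equiv\sqrt{C/A}$, and the vanishing of (15) gives $\|E_s\|^2=2d/R_s$. The vector $E_0=(E_++E_-)/2$ satisfies $\ell E_0=1$ and $\ell DE_0=0$.

One step starts from a smooth positive pattern $L^0$ that is uniform near the wall. Take a smooth amplitude $\alpha(\boldsymbol r)$ that vanishes near the wall and obeys $0\le\alpha\le\delta L^0$, with $\delta$ small. For $\theta=s\,d\,q^2t\in[0,\Theta]$, $\Theta\ge1$, put

$$
\begin{aligned}
Z&=zL^0+\zeta(\theta)\,\alpha\cos qr_1+E_0\,\varrho,\qquad
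\zeta=\frac{E_se^{\theta}-E_{-s}e^{-\theta}}{2\sinh\Theta},\\
\varrho&=t\,(\ell Dz)\nabla^2L^0-h(\theta)\,(1+q^{-2}\nabla^2)(\alpha\cos qr_1),\qquad h=\frac{\sinh\theta}{\sinh\Theta}.
\end{aligned} \tag{24}
$$

Then

$$
\begin{aligned}
\ell Z&=L^0+t\,(\ell Dz)\nabla^2L^0-h\,q^{-2}\nabla^2(\alpha\cos qr_1),\\
\ell DZ&=(\ell Dz)L^0-s\,d\,h'\,\alpha\cos qr_1 ,
\end{aligned}
$$

so (19) holds exactly. As $q\to\infty$, we have $\varrho=O(1/q)$ and $\nabla\varrho=O(1)$, while $\zeta$ is bounded uniformly in $\Theta$. Hence $Z>0$ for small $\delta$ and large $q$. The step joins $L^0$ to $L^1=L^0+\alpha\cos qr_1+O(1/q)$, which is again uniform near the wall.

The step lasts a time $\Theta/(dq^2)$, so only the gradient of the cosine contributes to the dissipation in the limit:

$$
\limsup_{q\to\infty}\Sigma_{\rm dff}\le[1+O(\delta)]\,\frac1d\int_0^\Theta\|\zeta\|^2d\theta\int_{\mathcal V}\frac{\alpha^2}{2L^0}. \tag{25}
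$$

As $\Theta\to\infty$, the first integral tends to $\|E_s\|^2/2=d/R_s$.

Now choose $\alpha=g(L^0)\chi$, where $g$ is smooth with $0\le g(c)\le\delta c$, and $\chi$ is a cutoff that tends to one inside the vessel. Let first $q\to\infty$ and then $\chi\to1$. By the Riemann–Lebesgue lemma, the histogram $p$ of $L^0$ is replaced by $P_gp$. This is the distribution of $c+g(c)\cos\vartheta$, with $c$ distributed as $p$ and $\vartheta$ an independent uniform phase. A Taylor expansion gives

$$
\mathcal H(P_gp)-\mathcal H(p)=[1+O(\delta)]\int\frac{g(c)^2}{4c}\,p(dc). \tag{26}
$$

Comparing (25) with (26), we can fix $z$, $\delta$ and $\Theta$ once and for all so that each step dissipates, in the limit, at most $\kappa_s+\epsilon'$ times this increment, for any given $\epsilon'>0$.

It remains to reach $p_1$ by such steps. We adapt the construction of Chacon and Walsh [15]. Let $(c_1,c_2)$ lie in the supporting interval. Take $g$ positive on it, zero outside, and bounded by $\min(\delta c,\,c-c_1,\,c_2-c)$ on it. Iterating $P_g$ defines a bounded martingale $c_n$, which converges almost surely. Its squared increments have summable expectations, so $g$ vanishes at the limit. The weight in $(c_1,c_2)$ is thus swept to the endpoints with its mean preserved, and $U$ is replaced there by its chord.

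Let $\Lambda$ be a supporting line of the convex function $U_1$, and suppose that $U\le U_1$. The set $\{\Lambda>U\}$, if nonempty, is such an interval, because $U=U_1$ outside the supporting interval. Sweeping it replaces $U$ by $\max(U,\Lambda)\le U_1$. Using lines with dense contact points, we make $U$ converge to $U_1$, and so $p$ converges to $p_1$. Each $P_g$ is weakly continuous, so a finite sequence of these maps already takes $p_0$ as close to $p_1$ as desired.

Start from an $L^0$ that approximates $p_0$, taken constant if $p_0$ is a point mass. Carry out the finitely many steps, choosing each cutoff and wavenumber in turn. By continuity, the actual histograms and dissipation bounds are as close as desired to their limits. The increments (26) telescope, which gives (22) once the path is realized by (20). For $s=-1$, time runs against $\theta$ and the finest ripple is removed first.

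Finally, a short step with $\alpha=0$ at each end brings the composition to $Z=zL$. For a single-copy moiety, choose $z\bar L$ as the reference equilibrium. Both end states then have $\mathcal L=\mathcal H$ up to an arbitrarily small error. Hence both inequalities in (10) are optimal for every histogram. It was noted in [3] that rearranging a pattern in space leaves its relative entropy unchanged. We have shown that $\mathcal H/\eta$ is the infimum of the work over such rearrangements and over the kinetics, with the histogram reached to arbitrary accuracy.

*Turing pattern in the mass-conserving Brusselator—*The Brusselator [16] studied in [3] exchanges its activator with the chemostats and has no unbroken conservation law. Closing its two exchange reactions leaves

$$
X_1+Y_2\rightleftharpoons X_2+Y_3,\qquad 2X_1+X_2\rightleftharpoons3X_1 ,
$$

which conserve $L=x_1+x_2$. We take constant uniform chemostats and $D_1<D_2$ in one dimension. The net rate of conversion of $X_2$ into $X_1$ is

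$$
j=k_3x_1^2x_2-k_{-3}x_1^3-k_2y_2x_1+k_{-2}y_3x_2 .
$$

At the ratio $D_2/D_1=10$ used in [3], any pattern grown from equilibrium costs at least $3.7\,\mathcal H$.

Consider a homogeneous steady state with $x_1=x_2=x$, which requires $(k_3-k_{-3})x^2=k_2y_2-k_{-2}y_3$. There the derivatives $f_i=\partial j/\partial x_i$ are

$$
f_1=k_2y_2-2k_{-2}y_3-k_{-3}x^2,\qquad f_2=k_2y_2+k_{-3}x^2 .
$$

Since $f_1<f_2$, the state is stable against uniform perturbations. A perturbation $(\tilde x_1,\tilde x_2)\,e^{\omega t}\cos qr$ with $\omega=\beta q^2$ solves the linearized equations if

$$
\frac{\tilde x_1}{\tilde x_2}=-\frac{\beta+D_2}{\beta+D_1},\qquad q^2=\frac{f_1}{\beta+D_1}-\frac{f_2}{\beta+D_2}. \tag{27}
$$

When $f_1\sqrt{D_2}>f_2\sqrt{D_1}$, the value $\beta=\sqrt{D_1D_2}$ corresponds to a real wavenumber. In a vessel that admits this wavenumber, the mode is unstable and has $\tilde x_1/\tilde x_2=-\sqrt{D_2/D_1}$. This is the direction $E_+$ of (16). The growing pattern therefore obeys $\dot\Sigma_{\rm dff}=\kappa_+\,d\mathcal H/dt$ at leading order in its amplitude, without any external control.

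In the limit of weak backward reactions, $f_1=f_2=f$ and

$$
\omega=\frac{f\,(D_2-D_1)\,\beta}{(\beta+D_1)(\beta+D_2)} . \tag{28}
$$

The maximum lies at the same $\beta=\sqrt{D_1D_2}$, where $\omega=f\sqrt\eta$. In this limit the fastest Turing mode is also the one with the least diffusive dissipation per unit of $\mathcal H$ gained. The total work is not optimal, because the reaction cycle dissipates even in the uniform state.

*Conclusion—*Chemostats cannot rearrange a conserved moiety reversibly. We have replaced the Landauer principle of [3] by the stronger bounds (8) and (11), whose constants are optimal for every choice of moiety weights and diffusivities. The diffusivity contrast that Turing identified as the engine of pattern formation also fixes its maximal efficiency.

The results assume ideal mixtures and Fick's law, with no external forces or flows. The optimal protocols require fast reactions and, at large amplitude, widely separated length scales. For a prescribed spatial profile of large amplitude, and for pairs of histograms not ordered by majorization, (11) remains valid, but we have not determined the exact minimum.

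---

[1] J. Halatek and E. Frey, Nat. Phys. **14**, 507 (2018); H. Weyer, C. Y. Leung, and E. Frey, arXiv:2608.13821.

[2] A. M. Turing, Phil. Trans. R. Soc. Lond. B **237**, 37 (1952).

[3] G. Falasco, R. Rao, and M. Esposito, Phys. Rev. Lett. **121**, 108301 (2018), arXiv:1803.05378.

[4] M. Esposito and C. Van den Broeck, Europhys. Lett. **95**, 40004 (2011).

[5] F. Avanzini, G. Falasco, and M. Esposito, J. Chem. Phys. **151**, 234103 (2019); F. Avanzini, T. Aslyamov, É. Fodor, and M. Esposito, J. Chem. Phys. **161**, 174108 (2024).

[6] S. Liang, P. De Los Rios, and D. M. Busiello, arXiv:2212.12074 and arXiv:2407.11498.

[7] R. Nagayama, K. Yoshimura, A. Kolchinsky, and S. Ito, arXiv:2311.16569.

[8] A. Kolchinsky and D. H. Wolpert, arXiv:2008.10764 and arXiv:2105.05378. See also H. Wilming, R. Gallego, and J. Eisert, arXiv:1411.3754.

[9] O. Kedem and S. R. Caplan, Trans. Faraday Soc. **61**, 1897 (1965).

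[10] M. Horodecki and J. Oppenheim, Nat. Commun. **4**, 2059 (2013); M. Lostaglio and K. Korzekwa, arXiv:2111.12130.

[11] J.-D. Benamou and Y. Brenier, Numer. Math. **84**, 375 (2000).

[12] T. Ando, Linear Algebra Appl. **26**, 203 (1979).

[13] Put $F=\mathsf Z(D^{-1}\ell^{\mathsf T}A^{-1}N-\ell^{\mathsf T})$, so that $F^{\mathsf T}D\mathsf Z^{-1}F=NA^{-1}R_++R_+A^{-1}N$. If $R_+\psi=0$, this identity gives $F\psi=0$ and then $R_+A^{-1}N\psi=0$. A nontrivial kernel of $R_+$ is thus invariant under $A^{-1}N$ and contains an eigenvector $\psi$, with some eigenvalue $d$. Then $F\psi=0$ reads $D\ell^{\mathsf T}\psi=d\,\ell^{\mathsf T}\psi$, so the conservation law $\ell^{\mathsf T}\psi$ involves only species of diffusivity $d$.

[14] J. Nash, Ann. Math. **60**, 383 (1954).

[15] R. V. Chacon and J. B. Walsh, in *Séminaire de Probabilités X*, Lecture Notes in Mathematics Vol. 511 (Springer, 1976), p. 19.

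[16] I. Prigogine and R. Lefever, J. Chem. Phys. **48**, 1695 (1968).
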